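\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}\bf}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gdim}{G-dim}

\begin{document}

\title{Two theorems on duals over one-dimensional domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
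We study the dual $M^*=\Hom_R(M,R)$ over one-dimensional local domains. The first theorem shows that the Huneke--Wiegand conjecture fails for canonical modules: in every Cohen--Macaulay type $r\geq 2$ there is a domain with $\omega\otimes_R\omega^*\cong\fm$. The second gives a domain, essentially of finite type over $\QQ$, and a module $M$ with nonzero torsion such that $\Ext^i_R(M,R)=0$ for all $i\geq1$. Thus excellent generically Gorenstein rings can carry acyclic complexes of finite free modules with non-acyclic duals. This settles a problem recorded by Lyle in his work on the Auslander--Reiten conjecture.
\end{abstract}

\maketitle

\section{Introduction}

All rings in this paper are commutative and Noetherian, and all modules are finitely generated. For a local ring $R$ we write $\fm$ for the maximal ideal, and we set $(-)^*=\Hom_R(-,R)$. A module $M$ is \emph{rigid} if $\Ext^1_R(M,M)=0$. It is \emph{totally reflexive} if it is reflexive and $\Ext^i_R(M\oplus M^*,R)=0$ for all $i\geq 1$.

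Our starting point is the following conjecture, which goes back to \cite[page 473]{HW}.

\begin{conj}[Huneke--Wiegand]\label{HWC}
Let $R$ be a one-dimensional local domain and let $M$ be a torsion-free $R$-module. If $M\otimes_RM^*$ is torsion-free, then $M$ is free. \qed
\end{conj}

Over a Gorenstein domain the hypothesis says that $M$ is rigid. Celikbas, Dey, Kobayashi, Matsui and Sadeghi \cite{CDKMS} proved the Gorenstein case for Burch modules. They also showed that the full Gorenstein case is equivalent to a strong form of the Auslander--Reiten conjecture for Gorenstein domains. In 2026 Christensen, Gerko and Iyengar \cite{CGI} and Pham \cite{Pham} found nonprincipal rigid ideals in Gorenstein domains, so Conjecture \ref{HWC} is false.

Two main problems are left: Conjecture \ref{HWC} over complete intersections, and the Auslander--Reiten conjecture over Gorenstein domains. We do not solve either of them. We settle two narrower questions, one attached to each conjecture, and both concern domains that are not Gorenstein.

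Such a domain has a distinguished nonfree ideal to test, its canonical module $\omega$. The examples of \cite{CGI,Pham} say nothing about it, since there $\omega$ is free. The companion statement for Ext is true: a one-dimensional local domain with $\Ext^1_R(\omega,R)=0$ is Gorenstein, by Avramov, Buchweitz and \c{S}ega \cite{ABS}. Our first theorem shows that the statement for the tensor product fails in every type.

\begin{thm}\label{thm1}
Let $r\geq2$ and let $F$ be a field. There is a one-dimensional local domain $R$ containing $F$, of Cohen--Macaulay type $r$, whose canonical module $\omega$ has the following property: the evaluation map
\[
\omega\otimes_R\omega^*\longrightarrow R
\]
is injective with image $\fm$. The ring $R$ is a localization of a standard graded algebra over a field. \qed
\end{thm}

In type two it follows that $\Ext^2$ cannot replace $\Ext^1$ in the criterion of \cite{ABS}.

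\begin{cor}\label{cor1}
There is a one-dimensional local domain $R$ that is not Gorenstein and satisfies $\Ext^2_R(\omega,R)=0$. \qed
\end{cor}

The Auslander--Reiten conjecture \cite{AR} asks whether $M$ must be free when $\Ext^i_R(M,M\oplus R)=0$ for all $i\geq1$. Several approaches to it use finite Gorenstein dimension; see, for example, \cite[Section 3 and Appendix A]{CDKMS}. One would therefore like the vanishing of $\Ext^{i}_R(M,R)$ for all $i\geq 1$ to make $M$ totally reflexive.

This implication fails over Artinian rings, by Jorgensen and \c{S}ega \cite{JS2}. It was asserted for generically Gorenstein rings in \cite{Yo}, but Kimura, Lyle, Otake and Takahashi \cite{KLOT} gave counterexamples. Their method does not produce excellent rings.

The excellent case matters because of a recent theorem of Lyle \cite{Lyle}. Say that $R$ satisfies \emph{(tac)} if every acyclic complex of finite free $R$-modules has an acyclic dual. Lyle proves the Auslander--Reiten conjecture for generically free graded modules over positively graded algebras satisfying (tac). He notes in \cite[Section 2]{Lyle} that it is unknown whether an excellent generically Gorenstein ring can fail (tac). Our second theorem shows that the local ring of an integral algebraic curve can.

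\begin{thm}\label{thm2}
There is a one-dimensional local domain $R$, essentially of finite type over $\QQ$, with the following properties.
\begin{enumerate}[\rm(a)]
\item There is an $R$-module $M$ with nonzero torsion such that $\Ext^i_R(M,R)=0$ for all $i\geq1$.
\item There is a torsion-free $R$-module $M'$ that is not reflexive, such that $\Ext^i_R(M',R)=0$ for all $i\geq1$.
\item $R$ does not satisfy {\rm(tac)}. \qed
\end{enumerate}
\end{thm}

Adjoining variables and localizing is a faithfully flat base change, and it preserves all three properties. So we obtain:

\begin{cor}\label{cor2}
In each dimension $d\geq 1$ there is an excellent Cohen--Macaulay local domain with the properties {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{thm2}. \qed
\end{cor}

The main tool for Theorem \ref{thm2} is Proposition \ref{lift}, which lifts trivial extensions of Artinian rings to one-dimensional domains. In the appendix we use it to construct an excellent Gorenstein domain that fails Auslander's condition on the vanishing of Ext.

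\section{Proof of Theorem \ref{thm1}}

Our rings have the shape $K\oplus Wt\oplus W't^2\oplus Lt^3\oplus\cdots$, where $L/K$ is a finite field extension and $W$, $W'$ are subspaces of $L$. We take this shape from \cite{CGI}, where it is used to build Gorenstein rings. The colon ideal calculation below is modeled on the criterion for two-generated ideals in \cite{HIW}. We choose $W$ to be spanned by monomials, which reduces the proof to additive combinatorics and avoids machine computation.

Fix $r\geq2$, and set $m=3r-1$ and $n=3(m-1)$. Let $H=(\ZZ/3)^n$, with basis $e_{v,j}$ indexed by $0\neq v\in\ZZ/m$ and $j=1,2,3$. Call the $2n$ elements $\pm e_{v,j}$ \emph{special}. Define $a\colon H\to\ZZ/m$ by
\[
a(\pm e_{v,j})=\pm v,\qquad a(h)=0\ \text{ if $h$ is not special}.
\]
Then $a(0)=0$ and $a(-h)=-a(h)$.

\begin{chunk}\label{onto}
For each nonzero $g\in H$, the function $h\mapsto a(h)+a(g-h)$ maps $H$ onto $\ZZ/m$.
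\end{chunk}

\begin{proof}
Let $v\neq0$. Suppose $g-e_{v,j}$ is special. Then $g$ has at most two nonzero coordinates and, since $g\neq 0$, its $(v,j)$-coordinate is one of them. This cannot happen for all three values of $j$. So for some $j$ the element $h=e_{v,j}$ gives the value $v$.

There are at most $4n$ elements $h$ for which $h$ or $g-h$ is special, and $4n<3^n$. Any other $h$ gives the value $0$.
\end{proof}

Put $\Gamma=\ZZ/m\times H$. For $1\leq c\leq m$ define subsets of $\Gamma$ by
\begin{align*}
A_c&=\{(a(h)+i,\,h): h\in H,\ 0\leq i\leq c-1\},\\
B_c&=\{(i,0):0\leq i\leq c-1\}\ \cup\ \{(i,h): i\in\ZZ/m,\ h\neq0\}.
\end{align*}
For $X\subseteq\Gamma$ set $X^\perp=\{\gamma\in\Gamma:(-1,0)-\gamma\notin X\}$.

\begin{chunk}\label{sets}
The following hold.
\begin{enumerate}[\rm(i)]
\item $A_c+A_{c'}=B_{c+c'-1}$ whenever $c+c'-1\leq m$.
\item $A_1+B_c=\Gamma$.
\item $\{0\}^\perp=B_{3r-2}$, \ $A_r^\perp=A_{2r-1}$, \ and \ $B_{2r-1}^\perp=\{(i,0):0\leq i\leq r-1\}$.
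\end{enumerate}
\end{chunk}

\begin{proof}
In (i), the elements with nonzero second coordinate are all obtained by \ref{onto}. Those with second coordinate zero are determined by $a(h)+a(-h)=0$.

For (ii), given $(i,h)$ choose $h'\neq h$. Then $(i,h)-(a(h'),h')\in B_c$.

For (iii), the element $(-1-i,-h)$ lies in $A_r$ exactly when $i$ is one of $a(h)-r,\dots,a(h)-1$. The remaining $m-r=2r-1$ residues are $a(h),\dots,a(h)+2r-2$. The other two equalities follow directly from the definitions.
\end{proof}

Next we define the ring and compute its canonical module.

\begin{chunk}\label{ring}
Let $L=F(\alpha,\beta_1,\dots,\beta_n)$ be a rational function field and let $K=F(\alpha^m,\beta_1^3,\dots,\beta_n^3)$. The monomials $\alpha^i\beta^h$, with $0\leq i<m$ and the exponents of the $\beta_j$ in $\{0,1,2\}$, form a $K$-basis of $L$. Hence $L$ is a $\Gamma$-graded $K$-algebra with one-dimensional components $L_\gamma$, and $L_\gamma L_\delta=L_{\gamma+\delta}$. For $X\subseteq\Gamma$ write $L_X=\bigoplus_{\gamma\in X}L_\gamma$. Set
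\[
S=K\ \oplus\ L_{A_r}t\ \oplus\ L_{B_{2r-1}}t^2\ \oplus\ \bigoplus_{j\geq3}Lt^j\ \subseteq\ L[t].
\]
By \ref{sets}(i) and (ii), $S$ is a $K$-subalgebra generated by its elements of degree one in $t$. It contains $t$ and is finite and free over $K[t]$. So $S$ is a standard graded domain of dimension one, and $S[t^{-1}]=L[t,t^{-1}]$. It is also graded by $\Gamma\times\ZZ$.
\end{chunk}

\begin{prop}\label{canon}
The fractional ideal $\omega=S+\alpha S+\dots+\alpha^{r-1}S$ is a canonical module of $S$, and the listed generators are minimal. Its dual is
\[
J=(S:\omega)=L_{A_1}t\ \oplus\ L_{B_r}t^2\ \oplus\ \bigoplus_{j\geq3}Lt^j.
\]
\end{prop}

\begin{proof}
Let $\lambda\colon L\to K$ take the coefficient of $\alpha^{m-1}$, and extend it $K[t,t^{-1}]$-linearly to $L[t,t^{-1}]$. The pairing $(x,y)\mapsto\lambda(xy)$ on $L$ is nondegenerate, and the orthogonal complement of $L_X$ is $L_{X^\perp}$. The module $\Hom_{K[t]}(S,K[t])$ is a canonical module of $S$; see \cite[3.3.7]{BH}. By means of $\lambda$ it is isomorphic to
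\[
\omega'=\{x\in L[t,t^{-1}]:\lambda(xS)\subseteq t^3K[t]\}.
\]
Write $S=\bigoplus_j S_jt^j$ with $S_j\subseteq L$. The subspaces $S_j$ increase with $j$, so $xt^j\in\omega'$ if and only if $x$ is orthogonal to $S_{2-j}$. By \ref{sets}(iii),
\[
\omega'=(K+K\alpha+\dots+K\alpha^{r-1})\ \oplus\ L_{A_{2r-1}}t\ \oplus\ L_{B_{3r-2}}t^2\ \oplus\ \bigoplus_{j\geq3}Lt^j.
\]
Adding the elements $(i,0)$, $0\leq i\leq r-1$, to $A_r$ gives $A_{2r-1}$, and adding them to $B_{2r-1}$ gives $B_{3r-2}$. Thus $\omega'=\omega$. The generators are minimal because they form a basis of the lowest nonzero degree.

An element $y$ lies in $J$ exactly when $y,\alpha y,\dots,\alpha^{r-1}y$ all lie in $S$. This condition can be checked on monomials. In degree $0$ it has no nonzero solution, as $r\geq2$. In degree $1$, a block of $r$ consecutive residues must lie in the block $a(h),\dots,a(h)+r-1$, which gives $A_1$. In degree $2$ there is no condition when $h\neq0$. When $h=0$ the block must lie in $0,\dots,2r-2$, which gives $B_r$. In higher degrees there is no condition.
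\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We show that multiplication $\mu\colon\omega\otimes_SJ\to S$ is injective and that its image is the homogeneous maximal ideal. The localization $R$ of $S$ at that ideal then has all the stated properties, by Proposition \ref{canon}.

The image of $\mu$ is $J+\alpha J+\dots+\alpha^{r-1}J$. Its components in degrees $1$ and $2$ are $L_{A_r}t$ and $L_{B_{2r-1}}t^2$, and it contains $Lt^j$ for $j\geq 3$. So it is the homogeneous maximal ideal.

To prove injectivity, set $D=\{d\in S:\alpha d\in S\}$. For $d\in D$, $y\in J$ and $0\leq i\leq r-2$, we have
\[
\alpha^i\otimes(\alpha d)y=\alpha^{i+1}d\otimes y=\alpha^{i+1}\otimes dy
\]
in $\omega\otimes_SJ$. Therefore
\begin{equation}\label{move}
\alpha^i\otimes\alpha y=\alpha^{i+1}\otimes y\quad\text{for all } y\in DJ\text{ and }0\leq i\leq r-2.
\end{equation}
Since $D\supseteq L_{A_{r-1}}t$, parts (i) and (ii) of \ref{sets} give
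\begin{equation}\label{DJ}
DJ\ \supseteq\ L_{B_{r-1}}t^2\ \oplus\ \bigoplus_{j\geq3}Lt^j.
\end{equation}

The map $\mu$ respects the $(\Gamma\times\ZZ)$-grading. Fix $\gamma=(s,h)$ with $0\leq s\leq m-1$, fix $j\geq1$, and let $w=\alpha^s\beta^h$. Call $i\in\{0,\dots,r-1\}$ \emph{admissible} if $\alpha^{-i}wt^j\in J$. The component of $\omega\otimes_SJ$ in degree $(\gamma,j)$ is spanned over $K$ by the elements
\[
\xi_i=\alpha^i\otimes\alpha^{-i}wt^j,\qquad i\text{ admissible},
\]
and $\mu(\xi_i)=wt^j\neq0$. It is enough to show that these $\xi_i$ are all equal. There are three cases.

If $j=1$, then $i$ is admissible only when $s-i=a(h)$ in $\ZZ/m$. So there is at most one admissible index.

If $j\geq3$, or if $j=2$ and $h\neq0$, then every index is admissible. Each $\alpha^{-i-1}wt^j$ lies in $DJ$ by \eqref{DJ}, so $\xi_i=\xi_{i+1}$ by \eqref{move}.

Finally, let $j=2$ and $h=0$. The integers $-(r-1),\dots,-1$ are congruent to $2r,\dots,m-1$ modulo $m$. Hence $i$ is admissible exactly when $0\leq s-i\leq r-1$ holds in $\ZZ$, and the admissible indices form an interval. If $i$ and $i+1$ are both admissible, then $0\leq s-i-1\leq r-2$. So $\alpha^{s-i-1}t^2\in DJ$ by \eqref{DJ}, and again $\xi_i=\xi_{i+1}$.
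\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Take $R$ as in Theorem \ref{thm1} with $r=2$, and keep the notation $\omega$ and $J$ for the localized modules. The kernel of the surjection $R^2\to\omega$ given by $(1,\alpha)$ is $\{(\alpha y,-y):y\in J\}$. So $\Ext^2_R(\omega,R)\cong\Ext^1_R(J,R)$.

Now $\RHom_R(J,R)\simeq\RHom_R(J\otimes^{\mathbf L}_R\omega,\omega)$. The module $\Tor_1^R(J,\omega)$ has finite length, so it has no nonzero map to $\omega$. Hence
\[
\Ext^1_R(J,R)\cong\Ext^1_R(J\otimes_R\omega,\omega)\cong\Ext^1_R(\fm,\omega).
\]
The last module is zero because $\fm$ is maximal Cohen--Macaulay.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We first build an Artinian example out of trivial extensions, and then lift it to a domain. For a ring $A$ and an $A$-module $E$, we write $A\ltimes E$ for the ring $A\oplus E$ with $E^2=0$.

\begin{prop}\label{lift}
Let $B$ be a one-dimensional local domain, let $z$ be a nonzero nonunit of $B$, and let $W\neq0$ be a torsion-free $B$-module. Then there is a one-dimensional local domain $S$, module-finite over $B$, such that
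\[
S/zS\ \cong\ (B/zB)\ltimes(W/zW)
\]
as $B/zB$-algebras.
\end{prop}

\begin{proof}
Let $K=B[z^{-1}]$ be the fraction field of $B$ and let $\rho$ be the rank of $W$. By the Krull--Akizuki theorem $K$ has a discrete valuation; let $\pi$ be a uniformizer. Then $K'=K[\theta]/(\theta^{\rho+1}-\pi)$ is a field by Eisenstein's criterion. Identify $W\otimes_BK$ with $K\theta\oplus\dots\oplus K\theta^\rho$. In this way $B\oplus W$ becomes a $B$-submodule of $K'$ that spans $K'$ over $K$.

The product $W\cdot W$ in $K'$ is a finitely generated $B$-module. So $z^c\,W\cdot W\subseteq B\oplus W$ for some $c\geq0$. Put $W'=z^{c+1}W$ and $S=B\oplus W'$. Then
\[
W'\cdot W'\ \subseteq\ z^{c+2}(B\oplus W)\ =\ z^{c+2}B\oplus zW'\ \subseteq\ zS.
\]
Hence $S$ is a subring of $K'$, finite over $B$, and $S/zS\cong(B/zB)\ltimes(W/zW)$. Every maximal ideal of $S$ contains $z$, and $S/zS$ is local. So $S$ is local.
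\end{proof}

\begin{rmk}
When $W$ has rank one, $S$ is a quadratic extension $B\oplus W'$ of a familiar kind; see \cite{BDS}. We need the proposition for modules of higher rank. \qed
\end{rmk}

We apply the proposition twice. The first application produces the base ring.

\begin{chunk}\label{base}
Let $B_0$ be the localization at $(x,y,z)$ of $\QQ[x,y,z]/(x^2-2z^2,\,y^2-3z^2)$. This graded ring is free over $\QQ[z]$ with basis $1,x,y,xy$. So it embeds in $\QQ(\sqrt2,\sqrt3)[z]$ by $x\mapsto\sqrt2z$ and $y\mapsto\sqrt3z$. Thus $B_0$ is a one-dimensional local domain, and
\[
C=B_0/zB_0=\QQ[x,y]/(x^2,y^2).
\]

For $c=1,2$ let $I_c=(cx+y,\,z)\subseteq B_0$. We claim that
\begin{equation}\label{Ic}
I_c/zI_c\ \cong\ C/(cx-y)\ \oplus\ C/(cx+y).
\end{equation}
Indeed, $(cx-y)(cx+y)=(2c^2-3)z^2$ and $(cx+y)z$ both lie in $zI_c$. So the two generators of $I_c$ define a surjection from the right side onto the left side. The right side has length $4$. So does the left side, because $I_c$ is torsion-free of rank one and $C$ has length $4$. This proves \eqref{Ic}.

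Apply Proposition \ref{lift} to $B_0$ and $I_1\oplus I_2$. We get a one-dimensional local domain $B$ with
\[
G:=B/zB\ \cong\ C\ltimes E,\qquad E=\frac{C}{(2x+y)}\oplus\frac{C}{(x+y)}\oplus\frac{C}{(2x-y)}\oplus\frac{C}{(x-y)}.
\]
Let $u$ and $v$ generate the first and second summands of $E$. In $G$ we have
\begin{equation}\label{rels}
x^2=y^2=uv=(2x+y)u=(x+y)v=0.
\end{equation}
If $\mathfrak n$ is the maximal ideal of $G$, then $x,y,u,v$ are linearly independent in $\mathfrak n/\mathfrak n^2$.
\end{chunk}

The relations \eqref{rels} go back to Gasharov and Peeva \cite{GP}. The next complex is the one that Jorgensen and \c{S}ega \cite{JS1} use over their rings. We verify that it is totally acyclic over $G$.

\begin{chunk}\label{T}
For $i\in\ZZ$ put $T_i=G^2$, and let $d_i\colon T_i\to T_{i-1}$ be given by
\[
d_i=\begin{pmatrix}x&2^iu\\ v&y\end{pmatrix}.
\]
Then $T$ is a complex, and both $T$ and $\Hom_G(T,G)$ are acyclic.
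\end{chunk}

\begin{proof}
By \eqref{rels},
\[
d_id_{i+1}=\begin{pmatrix}x^2+2^iuv&2^i(2x+y)u\\ (x+y)v&2^{i+1}uv+y^2\end{pmatrix}=0.
\]
Let $P$ be either $E$ or $C=G/E$. The elements $u$ and $v$ annihilate $P$. So $T\otimes_GP$ and $\Hom_G(T,P)$ are each the direct sum of the complexes
\[
\cdots\xrightarrow{x}P\xrightarrow{x}P\xrightarrow{x}\cdots\qquad\text{and}\qquad\cdots\xrightarrow{y}P\xrightarrow{y}P\xrightarrow{y}\cdots.
\]
These are acyclic, since $P$ is free over $\QQ[x]/(x^2)$ and over $\QQ[y]/(y^2)$. Now use the exact sequence $0\to E\to G\to C\to0$.
\end{proof}

For a $G$-module $N$, write $h^i(N)=\HH^i(\Hom_G(T,N))$. We need modules on which $T$ stays acyclic while its dual does not. They come from matrices that do not commute.

\begin{prop}\label{Nq}
For each $q\in\ZZ$ there is a $G$-module $N_q$, generated by two elements, such that:
\begin{enumerate}[\rm(i)]
\item $T\otimes_GN_q$ is acyclic.
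\item $h^i(N_q)\neq0$ if and only if $i=q-1$ or $i=q$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N_q=N'\oplus N''$ with $N'=N''=\QQ^2$. Let $\mathfrak n$ annihilate $N''$. Let $x,y,u,v$ act from $N'$ to $N''$ by the matrices
\[
X=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad Y=\begin{pmatrix}2^q&0\\0&3\end{pmatrix},\quad U=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad V=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
Let $\mathfrak n^2$, and the generators of the last two summands of $E$, act as zero. This defines a module over $G/\mathfrak n^2$. It is generated by $N'$, because $X$ is invertible.

In both $T\otimes_GN_q$ and $\Hom_G(T,N_q)$, each differential kills $(N'')^2$ and maps $(N')^2$ to $(N'')^2$. So the homology at a given place is the direct sum of the kernel of the outgoing map $(N')^2\to(N'')^2$ and the cokernel of the incoming one.

We have $VU=\diag(0,1)$ and $UV=\diag(1,0)$. The map induced by $d_i$ in $T\otimes_GN_q$ has determinant
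\[
\det\begin{pmatrix}X&2^iU\\ V&Y\end{pmatrix}=\det(Y-2^iVU)=2^q(3-2^i),
\]
which is never zero. This proves (i). In $\Hom_G(T,N_q)$ the map from degree $i-1$ to degree $i$ is induced by the transpose of $d_i$. It has determinant
\[
\det\begin{pmatrix}X&V\\ 2^iU&Y\end{pmatrix}=\det(Y-2^iUV)=3(2^q-2^i),
\]
which is zero only for $i=q$. This proves (ii).
\end{proof}

We recall two standard facts; see \cite{AB} for Gorenstein dimension.

\begin{chunk}\label{facts}
Let $R$ be a local ring and let $M\neq0$ be an $R$-module.
\begin{enumerate}[\rm(i)]
\item If some syzygy of $M$ is totally reflexive, then $\Gdim_R(M)<\infty$. In that case $\Ext^i_R(M,R)=0$ for all $i>\depth(R)$.
\item If $z$ is a nonzerodivisor of $R$ and $zM=0$, then $\Ext^{i+1}_R(M,R)\cong\Ext^i_{R/zR}(M,R/zR)$ for all $i\geq0$; see \cite[3.1.16]{BH}.
\end{enumerate}
\end{chunk}

The next observation is also known; compare \cite{RZ}.

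\begin{chunk}\label{push}
Let $R$ be a domain. Suppose every $R$-module $M$ with $\Ext^i_R(M,R)=0$ for all $i\geq1$ is torsion-free. Then every such module is totally reflexive.
\end{chunk}

\begin{proof}
Let $M$ be such a module. As $M$ is torsion-free, a generating set of $M^*$ defines an exact sequence $0\to M\to F\to M_1\to0$, with $F$ free and $F^*\to M^*$ surjective. Then $\Ext^1_R(M_1,R)=0$, and $\Ext^{i+1}_R(M_1,R)\cong\Ext^i_R(M,R)=0$ for $i\geq1$. So the construction can be repeated with $M_1$. Splicing the resulting sequences with a free resolution of $M$ gives an acyclic complex of finite free modules with acyclic dual. Hence $M$ is totally reflexive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $N=N_0$ be the module of Proposition \ref{Nq}, viewed as a module over the domain $B$ of \ref{base}. Choose an exact sequence $0\to W\to B^2\to N\to0$, and set $\overline W=W/zW$. The module $W$ is nonzero and torsion-free. Since $\Tor_1^B(N,G)\cong N$, reduction modulo $z$ gives exact sequences of $G$-modules
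\[
0\to N\to\overline W\to\Omega\to0\qquad\text{and}\qquad0\to\Omega\to G^2\to N\to0.
\]
By \ref{T} and Proposition \ref{Nq}(i), the complexes $T\otimes_G\Omega$ and $T\otimes_G\overline W$ are acyclic.

By \ref{T}, the second sequence gives $h^i(\Omega)\cong h^{i-1}(N)$ for all $i$. Also $h^0(N)\neq0$ and $h^i(N)=0$ for $i\geq1$. So for $i\geq1$ the first sequence gives $h^i(\overline W)\cong h^i(\Omega)\cong h^{i-1}(N)$. Therefore
\begin{equation}\label{hW}
h^1(\overline W)\neq0,\qquad h^i(\overline W)=0\ \text{ for all } i\geq2.
\end{equation}

Apply Proposition \ref{lift} to $B$ and $W$. We obtain a one-dimensional local domain $R$ with
\[
A:=R/zR\ \cong\ G\ltimes\overline W.
\]
The ring $R$ is finite over $B_0$, so it is essentially of finite type over $\QQ$.

As a $G$-module, $A\cong G\oplus\overline W$. Hence $T\otimes_GA$ is acyclic, and its part in nonnegative degrees is a free resolution of the $A$-module $Z=\coker(d_1\otimes_G A)$. For $i\geq1$, it follows from \ref{facts}(ii) and \ref{T} that
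\[
\Ext^{i+1}_R(Z,R)\ \cong\ \Ext^i_A(Z,A)\ \cong\ h^i(G)\oplus h^i(\overline W)\ =\ h^i(\overline W).
\]
By \eqref{hW}, we have $\Ext^2_R(Z,R)\neq0$ and $\Ext^i_R(Z,R)=0$ for all $i\geq3$.

Let $Z_2$ be a second syzygy of $Z$ over $R$. Then $\Ext^i_R(Z_2,R)=0$ for all $i\geq1$. Since $\depth(R)=1$ and $\Ext^2_R(Z,R)\neq0$, the module $Z_2$ is not totally reflexive, by \ref{facts}(i). Now \ref{push} provides a module $M$ as in (a).

For (b), choose an exact sequence $0\to M'\to F\to M\to0$ with $F$ free. Then $M'$ is torsion-free and $\Ext^i_R(M',R)=0$ for all $i\geq1$. Because $\Ext^1_R(M,R)=0$, dualizing twice identifies $M'^{**}$ with the kernel of $F\to M^{**}$. This kernel is the preimage in $F$ of the torsion submodule of $M$, so it strictly contains $M'$. Thus $M'$ is not reflexive.

For (c), let $F_\bullet$ be a resolution of $M$ by finite free modules. The sequence $0\to M^*\to F_0^*\to F_1^*\to\cdots$ is exact. Splice it with a free resolution $P_\bullet$ of $M^*$ to get an acyclic complex of finite free modules. Its dual contains the piece $F_1\to F_0\to P_0^*$, whose homology is the kernel of $M\to M^{**}$. This kernel is the torsion submodule of $M$, which is nonzero. So $R$ does not satisfy (tac).
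\end{proof}

\begin{rmk}
The ring $R$ is not presented as a graded ring, since $N_0$ is not homogeneous for the natural grading of $B$. We do not know whether positively graded domains can fail (tac). We also make no claim about the self-extensions of $M$, so Theorem \ref{thm2} is not a counterexample to the Auslander--Reiten conjecture. \qed
\end{rmk}

\appendix
\section{On a condition of Auslander}

A ring $R$ satisfies \emph{Auslander's condition} if each $R$-module $M$ has a bound $b_M$ with the following property: whenever $\Ext^i_R(M,N)=0$ for all $i\gg0$, it vanishes for all $i>b_M$. This condition implies the Auslander--Reiten conjecture \cite{CH}. It fails for certain Artinian Gorenstein rings \cite{JS1}, and related failures over Gorenstein domains appear in \cite{KLOT}. Proposition \ref{lift} gives a direct example that is essentially of finite type.

\begin{prop}
There are a one-dimensional Gorenstein local domain $R$, essentially of finite type over $\QQ$, and $R$-modules $Z$ and $N_q$ for $q\geq2$, such that
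\[
\sup\{i:\Ext^i_R(Z,N_q)\neq0\}=q+1\quad\text{for all } q\geq 2.
\]
In particular, $R$ does not satisfy Auslander's condition.
\end{prop}

\begin{proof}
The domain $B$ of \ref{base} is finite over the Gorenstein ring $B_0$, so it has a canonical module $\omega_B$. This module is torsion-free, and $\omega_B/z\omega_B\cong\omega_G$. Proposition \ref{lift} gives a local domain $R$ with
\[
A:=R/zR\cong G\ltimes\omega_G.
\]
The ring $A$ is Gorenstein by \cite[3.3.6]{BH}, and hence so is $R$.

The complex $T\otimes_G\omega_G$ is the Matlis dual of $\Hom_G(T,G)$, so it is acyclic by \ref{T}. Thus $T\otimes_GA$ is acyclic. Put $Z=\coker(d_1\otimes_G A)$, and view the modules $N_q$ of Proposition \ref{Nq} as $A$-modules through the projection $A\to G$. Then $\Ext^i_A(Z,N_q)\cong h^i(N_q)$ for $i\geq1$. This module is nonzero for $i=q$ and zero for $i>q$. The change of rings sequence
\[
\Ext^i_A(Z,N_q)\to\Ext^i_R(Z,N_q)\to\Ext^{i-1}_A(Z,N_q)\to\Ext^{i+1}_A(Z,N_q)
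\]
now shows that $\Ext^i_R(Z,N_q)\cong\Ext^{i-1}_A(Z,N_q)$ for all $i\geq q+1$. The result follows.
\end{proof}

\end{document}
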